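\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\d{\,\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Katok's conjecture for isometric extensions]
{Katok's conjecture for isometric extensions of torus flows and global hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectures of Greenfield--Wallach, Herman and Katok predict that Diophantine linear systems on tori are the only cohomology free systems. We prove this for all isometric extensions of circle rotations and of linear flows on the two-torus, with any fibre and any frequency. For any number of frequencies we prove it for compact group extensions and for a large class of homogeneous fibres. No closeness to a constant cocycle is assumed. As an application, the conjecture holds for vector fields on orientable manifolds which commute with a compact connected group action of cohomogeneity at most three.
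\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A smooth real vector field $X$ on a closed connected manifold $M$ is \emph{globally hypoelliptic} if every distribution $u$ with $Xu\in C^\infty(M)$ is smooth. It is \emph{cohomology free} if every $\varphi\in C^\infty(M)$ has the form
$$
 \varphi=Xu+c,\qquad u\in C^\infty(M),\quad c \text{ constant}.
$$
For a diffeomorphism $f$ one replaces $Xu$ by $u\circ f-u$; the term \emph{cohomologically rigid} is also in use. On orientable manifolds the two properties of vector fields are equivalent, see Forni \cite{Fo}, who builds on \cite{GW} and \cite{CC}. A constant vector field $\alpha$ on $\T^d=\R^d/\Z^d$ has them exactly when it is Diophantine, that is, $|k\cdot\alpha|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\in\Z^d\setminus\{0\}$. Greenfield and Wallach \cite{GW} and Katok \cite{Hu} conjectured that there are no other examples up to smooth conjugacy. Herman \cite{He} raised the same problem for diffeomorphisms.

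The conjecture is known on orientable manifolds of dimension at most three \cite{GW,Fo,Ko,Ma}, and for homogeneous flows \cite{FFR}. A much studied test case is that of quasi-periodic cocycles
\begin{equation}\label{EQ:cocycle}
 f(x,y)=(x+\alpha,A(x)y),\qquad (x,y)\in\T^d\times G/H,
\end{equation}
where $G$ is a compact Lie group and $A:\T^d\to G$ is smooth. Avila, Fayad and Kocsard \cite{AFK} showed that such maps can have a single invariant distribution up to scalars, so the obstruction through invariant distributions used in \cite{FFR} is not available.

The work closest to ours is that of Karaliolios \cite{Ka}. He proved the conjecture for cocycles in the almost reducible regime and, by renormalisation, for $d=1$ when $\alpha$ satisfies a recurrent Diophantine condition. He suggested that the latter result should hold for every $\alpha$. We prove this. For arbitrary $d$ we also remove the almost reducibility assumption whenever $H$ fixes a non-zero vector of $[\g,\g]$, in particular for the fibre $G$ itself.

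We use neither KAM theory nor renormalisation. The cohomological equation splits into one matrix equation for each representation of $G$ with an $H$-fixed vector. We show that solving finitely many of these equations already controls the derivative of the dynamics, in two different ways.

If the adjoint representation occurs, its equation contains the derivative of the cocycle. That this derivative is an ergodic sum in the adjoint representation is the basis of the theory of the degree, see \cite{Fr,Kr}. If it does not occur and there is one frequency, we argue in Fourier space. Solvability produces an almost impenetrable barrier at the frequency $0$ for the part of the spectrum near $1$. Multiplication by characters then produces such barriers for the whole spectrum, and in one dimension they confine the motion. This is in the spirit of the barrier argument of Simon and Spencer \cite{SS} for Schr\"odinger operators.

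We do not decide the conjecture for general systems. Among isometric extensions one case is not covered: flows over $\T^d$ with $d\ge3$ for which $[\g,\g]$ is non-zero and contains no non-zero $H$-fixed vector.

\subsection{}
We now fix the notation. Maps and vector fields are smooth, and the phase space $M$ is closed and connected but need not be orientable. A vector field is called \emph{linear} if it is smoothly conjugate to a constant field on a torus, and a diffeomorphism is called linear if it is smoothly conjugate to a translation. A linear cohomology free system is Diophantine, so the conjecture says that cohomology free systems are linear. We allow the torus $\T^0$, which is a point.

Throughout, $G$ is a compact Lie group with Lie algebra $\g$, identity component $G^0$ and normalised Haar measure $\mathrm dg$. It acts on principal bundles from the right. If $Q$ is a principal $G$-bundle and $\tau$ is an orthogonal representation on $V$, we write
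$$
 C^\infty_\tau(Q)=\{h\in C^\infty(Q,V):\ h(qg)=\tau(g)^{-1}h(q)\}.
$$
These are the sections of the associated bundle $Q\times_GV$.

The main theorem is stated in Section~\ref{sec2}. Section~\ref{sec3} contains preliminary lemmata and the proofs which work for any number of frequencies. Section~\ref{sec4} treats one frequency. Section~\ref{sec5} contains the application to flows with symmetries and some examples.

\section{Cohomology free isometric extensions}\label{sec2}

\begin{defn}
Let $Q\to\T^d$ be a principal $G$-bundle and let $X$ be a $G$-invariant vector field on $Q$ which projects to a constant field $\alpha=\sum\alpha_j\partial_j$. Let $H\subset G$ be a closed subgroup with $G/H$ connected. The induced vector field $X_M$ on $M=Q/H$ is called an \emph{isometric extension} of $\alpha$. In the same way, an automorphism $F$ of $Q$ covering a translation induces a diffeomorphism $f$ of $M$, an isometric extension of that translation.
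\end{defn}

There is no loss in assuming that $G$ acts effectively on $G/H$. The cocycle \eqref{EQ:cocycle} corresponds to $Q=\T^d\times G$ and $F(x,g)=(x+\alpha,A(x)g)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X_M$ be a cohomology free isometric extension of a constant vector field on $\T^d$.
\begin{enumerate}
\item[(A)] If $d\le2$, then $X_M$ is linear.
\item[(B)] If $\g$ is abelian, then $X_M$ is linear.
\item[(C)] In every case, $H$ fixes no non-zero vector of $[\g,\g]$.
\end{enumerate}
\end{thm}

The suspension of \eqref{EQ:cocycle} is an isometric extension of the field $(\alpha,1)$ on $\T^{d+1}$. Together with Lemma~\ref{LEM:susp} below, this gives the statement for maps.

\begin{cor}\label{COR:cocycles}
Let $G$ be connected, and assume that $d=1$, or that $G$ is abelian, or that $H$ fixes a non-zero vector of $[\g,\g]$. If the cocycle \eqref{EQ:cocycle} is cohomology free, then $G/H$ is a torus and $f$ is smoothly conjugate to a Diophantine translation. In particular, this holds for all $G$ and $d$ when $H$ is trivial.
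\end{cor}

If $\dim M\le4$, then either $d\le2$ or the fibre has dimension at most one. In the second case the effective quotient of $G$ has an abelian Lie algebra. Hence we also obtain

\begin{cor}
In dimension at most four, every cohomology free isometric extension of a constant vector field is linear.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}, parts (B) and (C)}\label{sec3}

\subsection{Preliminaries}
The first three lemmata are standard.

\begin{lem}\label{LEM:basic}
A cohomology free flow or diffeomorphism preserves a smooth positive probability density $\mu$ and is minimal. For a diffeomorphism there are also $C,\kappa>0$ such that any $J$ consecutive points of an orbit are $CJ^{-\kappa}$-dense.
\end{lem}

\begin{proof}
Take a smooth positive density $\omega$ and write $\divv_\omega X=c-Xu$. Then $X$ has divergence $c$ with respect to $e^u\omega$, and integration gives $c=0$. For a diffeomorphism use the logarithm of the Jacobian. The constant in the cohomological equation for $\varphi$ is the integral of $\varphi$ against any invariant probability measure. So $\mu$ is the only such measure. It has full support, which implies minimality.

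By the open mapping theorem there are $r,C$ such that $\varphi=u\circ f-u+\int\varphi\d\mu$ can be solved with $\|u\|_{C^0}\le C\|\varphi\|_{C^r}$. Let $n=\dim M$. Take $\varphi\ge0$ supported in a given ball of radius $\rho$, with $\int\varphi\d\mu\ge c\rho^n$ and $\|\varphi\|_{C^r}\le C\rho^{-r}$. Then
$$
 \sum_{j<J}\varphi(f^jz)\ge cJ\rho^n-C\rho^{-r},
$$
which is positive once $J>C'\rho^{-n-r}$.
\end{proof}

\begin{lem}\label{LEM:isom}
A minimal flow or diffeomorphism which preserves a smooth Riemannian metric is linear.
\end{lem}

\begin{proof}
The closure of the group it generates is a compact abelian Lie group of isometries. It acts effectively and transitively, hence simply transitively, and it is a torus because $M$ is connected.
\end{proof}

\begin{lem}\label{LEM:susp}
A diffeomorphism $f$ of a closed connected manifold $N$ is cohomology free, respectively linear and minimal, if and only if its suspension is. If a minimal linear system fibres over a linear system with connected fibres, then the fibres are tori.
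\end{lem}

\begin{proof}
The suspension is the field $\partial_t$ on $N\times\R/(z,t+1)\sim(fz,t)$. Given $\psi$ on this manifold, put $\varphi(z)=\int_0^1\psi(z,t)\d t$. Every smooth $\varphi$ arises in this way. The formula
$$
 w(z,t)=u(z)+\int_0^t(\psi(z,t')-c)\d t'
$$
is a bijection between solutions of $u\circ f-u=\varphi-c$ and of $\partial_tw=\psi-c$.

The suspension of a translation is linear. Conversely, every continuous eigenfunction of a minimal linear system is a multiple of a character. So a connected common level set of finitely many eigenfunctions is a coset of a subtorus. This proves the last assertion. Applied to $e^{2\pi it}$, it shows that the return map of a linear minimal suspension is a translation.
\end{proof}

The next lemma passes from the scalar equation on $M$ to the matrix equations. Let $L$ denote either $X$ or $u\mapsto u\circ F-u$. In both cases $L$ commutes with the action of $G$ on $C^\infty(Q)$, and $C^\infty(M)$ consists of the $H$-invariant functions.

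\begin{lem}\label{LEM:block}
Let $\tau$ be a non-trivial irreducible orthogonal representation on $V$, and let $v\ne0$ be fixed by $H$. If $h\in C^\infty_\tau(Q)$ and $\langle h,v\rangle=Lu+c$ with $u\in C^\infty(M)$, then $h\in L\,C^\infty_\tau(Q)$. In particular, $L$ maps $C^\infty_\tau(Q)$ onto itself if the system on $M$ is cohomology free.
\end{lem}

\begin{proof}
The operator $w\mapsto\int_G\langle w,\tau(g)v\rangle\tau(g)v\d g$ is symmetric, commutes with $\tau$ and has trace $|v|^2$. So it equals $|v|^2/\dim V$ times the identity. Also $\int_G\tau(g)v\d g=0$. Put
$$
 b(q)=\frac{\dim V}{|v|^2}\int_Gu(qg)\,\tau(g)v\d g .
$$
Then $b\in C^\infty_\tau(Q)$. Since $(Lu)(qg)=\langle h(q),\tau(g)v\rangle-c$, we get $Lb=h$. Finally, $\langle h,v\rangle$ is $H$-invariant for every $h\in C^\infty_\tau(Q)$.
\end{proof}

Averaging solutions over $G$ shows also that the base of a cohomology free isometric extension is cohomology free. Thus $\alpha$ is Diophantine.

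\subsection{Lifting the coordinate fields}
For $\xi\in\g$ let $\xi^\#$ be the corresponding vertical field on $Q$. For $h:Q\to\g$ let $h^\#(q)=h(q)^\#(q)$. The $G$-invariant vertical fields are exactly the fields $h^\#$ with $h\in C^\infty_{\Ad}(Q)$. Since $X$ commutes with every $\xi^\#$, we have $[X,h^\#]=(Xh)^\#$.

Using a principal connection, choose $G$-invariant lifts $Z_j^0$ of the fields $\partial_j$. The bracket $[X,Z_j^0]$ is invariant and projects to zero. Hence
\begin{equation}\label{EQ:lift}
 [X,Z_j^0]=h_j^\#,\qquad [X,Z_j^0-b^\#]=(h_j-Xb)^\#
\end{equation}
for some $h_j\in C^\infty_{\Ad}(Q)$ and all $b\in C^\infty_{\Ad}(Q)$.

\begin{lem}\label{LEM:Killing}
Assume that $X_M$ is minimal and that there are $G$-invariant lifts $Z_j$ of $\partial_j$, $1\le j\le d$, whose projections to $M$ commute with $X_M$. Then $X_M$ is linear.
\end{lem}

\begin{proof}
A $G$-invariant metric on $G/H$ gives a metric on the fibres of $M\to\T^d$ which is preserved by the flow. Declare the projections of the $Z_j$ to be orthonormal and orthogonal to the fibres. The resulting metric on $M$ is invariant, and Lemma~\ref{LEM:isom} applies.
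\end{proof}

\subsection{Part (C)}\label{SS:C}
Suppose that $H$ fixes a non-zero vector of $[\g,\g]$. Projecting it to an irreducible $G$-submodule, we get a non-zero $H$-fixed vector $v$ in an irreducible submodule $\s\subset[\g,\g]$. Being invariant, $\s$ is a semisimple ideal.

Let $N$ be the kernel of the action of $G$ on $\s$. The group $S=G/N$ has Lie algebra $\s$, and $Q'=Q/N$ is a principal $S$-bundle with an induced vector field. Let $S_v$ be the stabiliser of $v$. The flow on $M'=Q'/S_v$ is a factor of the flow on $M$, so it is minimal. Its fibre is the connected adjoint orbit $\mathcal O=\Ad(S)v$.

Equivariant functions $Q'\to\s$ are the same as equivariant functions $Q\to\s$. By Lemma~\ref{LEM:block} the functions $h_j$ of the bundle $Q'$ lie in the range of $X$. By \eqref{EQ:lift} there are invariant lifts of the $\partial_j$ to $Q'$ which commute with $X$. Lemma~\ref{LEM:Killing} now shows that $M'$ is a torus.

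On the other hand, $\mathcal O$ is the quotient of the semisimple group $S^0$ by the centraliser of $v$. This centraliser is connected and has a centre of positive dimension, so its fundamental group is infinite, while $\pi_1(S^0)$ is finite. Hence $\pi_2(\mathcal O)\ne0$. Since $\pi_3(\T^d)=0$, the group $\pi_2(\mathcal O)$ injects into $\pi_2(M')$, a contradiction. \qed

\subsection{Part (B)}
Replacing $Q$ by one of its components and $G$ by the stabiliser of that component, we may assume that $Q$ is connected. This does not change $M$, because $G^0$ is transitive on $G/H$.

As $\g$ is abelian, the $h_j$ are functions on $Q/G^0$. This is a connected finite cover of $\T^d$, hence a torus on which $X$ is again Diophantine. So $h_j=Xb_j+c_j$, where $c_j$ is the mean of $h_j$ and $b_j$ has mean zero. By uniqueness, $b_j$ is equivariant and $c_j$ is fixed by $\Ad(G)$. With $Z_j=Z_j^0-b_j^\#$ we get
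$$
 [X,Z_j]=c_j^\# .
$$
The identity component $C$ of the centre of $G$ acts on $M$, and its Lie algebra contains $c_j$. By Lemma~\ref{LEM:Killing} it remains to show that $c_j$ acts trivially on $M$. We do this by a version of the familiar obstruction for Heisenberg flows, cf.\ \cite{FF}.

If $c_j$ acts non-trivially, there is a character $\chi$ of $C$ with $\mathrm d\chi(c_j)=i\beta\neq0$ such that
$$
 E=\{u\in C^\infty(M,\C):\ u(zg)=\chi(g)u(z)\text{ for all }g\in C\}
$$
is non-zero. Solving the cohomological equation and projecting to $E$, we see that $X_ME=E$. Let $W_t$ denote composition with the flow of $Z_j$ on $M$. It preserves $E$, and on $E$ we have
$$
 W_{-t}X_MW_t=X_M+i\beta t .
$$
Therefore $X_M-i\theta$ maps $E$ onto itself for every $\theta\in\R$.

Take $u\in E\setminus\{0\}$, and let $\nu$ be its spectral measure for the unitary group $e^{tX_M}$ on $L^2(M,\mu)$. Writing $u=(X_M-i\theta)w$ with $w\in E$ gives
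$$
 \nu([\theta-\varepsilon,\theta+\varepsilon])\le\varepsilon^2\|w\|_{L^2}^2 .
$$
So the distribution function of $\nu$ has derivative zero at every point. Then $\nu=0$, which contradicts $u\neq0$. \qed

\section{One frequency and growth of derivatives}\label{sec4}

Part (A) rests on the following statement about a single matrix equation. Let $A:\T\to\mathrm U(n)$ be smooth and define a unitary operator on $L^2(\T,\C^n)$ by
$$
 Uu(x)=A(x)\,u(x+\alpha).
$$
Its powers have the form $U^mu(x)=A_m(x)\,u(x+m\alpha)$, $m\in\Z$. The Leibniz rule gives
\begin{equation}\label{EQ:apriori}
 \|A_m\|_{C^s}\le C_s(1+|m|)^s ,
\end{equation}
and in general this cannot be improved.

\begin{thm}\label{THM:barrier}
Let the rotation by $\alpha$ be Diophantine, and assume that $U-1$ maps $C^\infty(\T,\C^n)$ onto itself. Then
$$
 \|A_m\|_{C^s}\le C_{s,\varepsilon}(1+|m|)^\varepsilon
$$
for all $s\in\mathbb N$, $\varepsilon>0$ and $m\in\Z$.
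\end{thm}

We first construct the barriers. Let $\Pi_k$ be the orthogonal projection onto the Fourier modes with frequency at least $k$, and let $\lambda=e^{2\pi i\alpha}$. Norms without a subscript refer to $L^2$.

\begin{lem}\label{LEM:barrier}
Under the assumptions of Theorem~\ref{THM:barrier}, for every $N$ there is $C_N$ with the following property. Let $k\in\Z$, $\delta>0$, and let $g$ be a continuous function on the unit circle with $|g|\le1$, supported in $\{|z-\lambda^k|\le\delta\}$. Then
$$
 \|[U^m,\Pi_k]\,g(U)\|\le C_N\,m\,\delta^N,\qquad m\ge1 .
$$
\end{lem}

\begin{proof}
Consider first $k=0$, $m=1$, and put $K=[U,\Pi_0]$. Translations commute with $\Pi_0$. So the $(j,l)$ block of $K$ in the Fourier basis vanishes unless exactly one of $j,l$ is negative, and then it has the norm of $\widehat A(j-l)$. In that case $|j-l|=|j|+|l|$. The blocks therefore decay faster than any power of $|j|+|l|$, and $K^*$ maps $L^2$ boundedly into every Sobolev space $H^r$.

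The operator $(U-1)^N$ maps $C^\infty(\T,\C^n)$ onto itself. By the open mapping theorem there is $r$ such that every smooth $v$ can be written as $v=(U-1)^Nw$ with $\|w\|\le C\|v\|_{H^r}$. Taking $v=K^*h$, we get from the spectral theorem
$$
 \|\bar g(U)K^*h\|=\|\bar g(U)(U-1)^Nw\|\le\delta^N\|w\|\le C_N\delta^N\|h\| .
$$
Thus $\|Kg(U)\|\le C_N\delta^N$.

For general $k$ let $e_k$ be multiplication by $e^{2\pi ikx}$. Then $\Pi_k=e_k\Pi_0e_{-k}$ and $e_{-k}Ue_k=\lambda^kU$, so that
$$
 [U,\Pi_k]\,g(U)=\lambda^k\,e_k\,K\,g(\lambda^kU)\,e_{-k}.
$$
The function $z\mapsto g(\lambda^kz)$ is supported in $\{|z-1|\le\delta\}$, so the same bound holds with the same constant. Finally,
$$
 [U^m,\Pi_k]\,g(U)=\sum_{j=0}^{m-1}U^j\,[U,\Pi_k]\,g(U)\,U^{m-1-j}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:barrier}]
Since $A_{-m}(x)=A_m(x-m\alpha)^*$, we may assume that $m\ge1$. Let $v\in\C^n$ be a unit vector, regarded as a constant function, so that $U^mv=A_mv$.

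For small $\delta>0$ choose a smooth partition of unity $g_1,\dots,g_J$ on the unit circle, with $J\le C/\delta$, such that each $g_i$ is supported in an arc of length $\delta$ and $\|g_i\|_{C^s}\le C_s\delta^{-s}$. Then $|\widehat{g_i}(j)|\le C_s\delta(1+\delta|j|)^{-s}$ for every $s$. From $g_i(U)=\sum_j\widehat{g_i}(j)U^j$ and \eqref{EQ:apriori} we obtain
\begin{equation}\label{EQ:packet}
 \|g_i(U)v\|_{H^s}\le C_s\delta^{-s}.
\end{equation}

By Lemma~\ref{LEM:basic}, applied to the rotation, there is $\sigma\ge2$ with the following property. For small $\delta$ and $R=\delta^{-\sigma}$, the points $\lambda^k$ with $R\le k\le2R$ are $\delta$-dense in the circle, and so are those with $-2R\le k\le-R$. For each $i$ choose $k\in[R,2R]$ such that $g_i$ is supported in $\{|z-\lambda^k|\le2\delta\}$. By \eqref{EQ:packet},
$$
 \|\Pi_kg_i(U)v\|\le C_N(\delta R)^{-N}\le C_N\delta^N .
$$
Lemma~\ref{LEM:barrier} then gives
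$$
 \|\Pi_kU^mg_i(U)v\|\le\|U^m\Pi_kg_i(U)v\|+\|[U^m,\Pi_k]g_i(U)v\|
 \le C_N\,m\,\delta^N .
$$
The same argument applies to $1-\Pi_k$ with a suitable $k\in[-2R,-R]$. Let $P_R$ be the projection onto the frequencies of modulus greater than $2R$. Summing over $i$, we get
$$
 \|P_RU^mv\|\le C_N\,m\,\delta^{N-1}=C_N\,m\,R^{-(N-1)/\sigma}.
$$
This holds for every $N$ and all $R\geq R_0$, where $R_0$ does not depend on $m$. Summation over dyadic $R$ yields $\|U^mv\|_{H^s}\le C_sm$ for \emph{every} $s$. Since $\|U^mv\|=1$, interpolation gives, for $0<\varepsilon<1$,
$$
 \|U^mv\|_{H^s}\le\|U^mv\|_{H^{s/\varepsilon}}^{\varepsilon}\le C_{s,\varepsilon}m^\varepsilon .
$$
The Sobolev embedding completes the proof.
\end{proof}

For a cohomology free map, such slow growth forces boundedness.

\begin{prop}\label{PROP:slow}
Let $f$ be a cohomology free diffeomorphism of $M$, and let $\iota$ be an embedding of $M$ into a Euclidean space. Assume that $w_m=\iota\circ f^m$ satisfies $\|w_m\|_{C^s}\le C_{s,\varepsilon}(1+|m|)^\varepsilon$ for all $s$, all $\varepsilon>0$ and all $m\in\Z$. Then $f$ is linear.
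\end{prop}

\begin{proof}
Equip $M$ with the metric $g_0$ induced by $\iota$ and fix $z_0\in M$. Let $T\ge4$ and $|m|\le T$. By Lemma~\ref{LEM:basic} the points $f^jz_0$, $0\le j\le T^{1/2}$, are $\rho$-dense with $\rho=CT^{-\kappa/2}$. Choose such a $j$ with $d(f^jz_0,f^mz_0)\le\rho$.

Given $z\in M$, choose $0\le i\le T^{1/2}$ with $d(z,f^iz_0)\le\rho$. The maps $f^m$, $f^j$, $f^i$ have Lipschitz constants at most $\Lambda=CT^{\kappa/4}$. Hence
\begin{align*}
 d(f^mz,f^jz)&\le d(f^mz,f^mf^iz_0)+d(f^if^mz_0,f^if^jz_0)+d(f^jf^iz_0,f^jz)\\
 &\le3\Lambda\rho .
\end{align*}
Thus $\|w_m-w_j\|_{C^0}\le CT^{-\kappa/4}$. By assumption $\|w_m-w_j\|_{C^{2s}}\le C_sT^{\kappa/8}$, and interpolation gives $\|w_m-w_j\|_{C^s}\le C_sT^{-\kappa/16}$. So $W_s(T)=\max_{|m|\le T}\|w_m\|_{C^s}$ satisfies
$$
 W_s(T)\le W_s(T^{1/2})+C_sT^{-\kappa/16}.
$$
Taking $T=2^{2^l}$ and summing over $l$, we see that each $W_s$ is bounded.

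The metrics $(f^m)^*g_0$ are therefore bounded in $C^\infty$. They are uniformly positive because the derivatives of $f^{-m}$ are bounded too. A subsequence of their Ces\`aro means converges to a smooth invariant metric, and Lemma~\ref{LEM:isom} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (A)]
If $d\le1$, Lemma~\ref{LEM:Killing} applies directly, with $Z_1=X/\alpha_1$ for $d=1$.

Let $d=2$. After multiplying $X$ by a constant we have $\alpha_2=1$. Let $Q_0$ be the restriction of $Q$ to the circle $\{x_2=0\}$, and let $F$ be the time-one map on $Q_0$. It covers the Diophantine rotation by $\alpha_1$. The field $X_M$ is the suspension of the induced map $f$ of $M_0=Q_0/H$. By Lemma~\ref{LEM:susp}, $f$ is cohomology free, and it suffices to show that $f$ is linear. We may assume that $G/H$ is not a point.

There is an orthogonal representation $\tau$ of $G$ on a space $V$ containing a vector $v$ with stabiliser $H$, see \cite[Chapter III, \S4]{BtD}. Discard the trivial summands and the irreducible summands in which $v$ has zero component. This does not change the stabiliser, and now every irreducible summand is non-trivial and has a non-zero $H$-fixed vector. By Lemma~\ref{LEM:block}, the map $h\mapsto h\circ F-h$ is onto $C^\infty_\tau(Q_0)$.

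The complexification $E$ of $Q_0\times_GV$ is a Hermitian bundle over the circle, so it has a smooth unitary trivialisation $E\cong\T\times\C^n$. In this trivialisation $h\mapsto h\circ F$ is an operator $U$ as in Theorem~\ref{THM:barrier}, and $U-1$ is onto $C^\infty(\T,\C^n)$. The $m$-th power of the bundle map induced by $F$ is
$$
 (x,z)\mapsto\big(x+m\alpha_1,\,A_m(x)^*z\big).
$$
The map $qH\mapsto[q,v]$ embeds $M_0$ into $E$ and intertwines $f$ with this bundle map. Composing it with $(x,z)\mapsto(e^{2\pi ix},z)$ gives an embedding $\iota$ which, by Theorem~\ref{THM:barrier}, satisfies the assumption of Proposition~\ref{PROP:slow}. Hence $f$ is linear.
\end{proof}

\section{Vector fields with compact symmetry groups}\label{sec5}

\subsection{}
Parts (B) and (C) allow one to divide out a compact group of symmetries.

\begin{thm}\label{THM:symmetry}
Let $X$ be a cohomology free vector field on $M$ which commutes with an effective smooth action of a compact connected Lie group $G$. Then the action is free, and the induced field $Y$ on $M/G$ is cohomology free. If $Y$ is linear, then $G$ is a torus and $X$ is linear.
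\end{thm}

\begin{proof}
The fixed point set of $g\in G$ is closed and invariant under the flow. By minimality it is empty unless $g$ is the identity. So $M\to M/G$ is a principal bundle, and averaging solutions over $G$ shows that $Y$ is cohomology free. If $Y$ is linear, then $X$ is an isometric extension with trivial $H$. Part (C) of Theorem~\ref{thm:main} gives $[\g,\g]=0$, and part (B) shows that $X$ is linear.
\end{proof}

If $M$ is orientable, so is $M/G$. Cohomology free vector fields on closed connected orientable manifolds of dimension at most three are linear \cite{GW,Fo,Ko,Ma}. We therefore obtain

\begin{cor}
Let $X$ be a globally hypoelliptic vector field on an orientable manifold $M$. If $X$ commutes with an effective action of a compact connected Lie group $G$ with $\dim M-\dim G\le3$, then $X$ is smoothly conjugate to a Diophantine constant field on a torus.
\end{cor}

\subsection{Examples}
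We finish with some concrete classes of systems.

\begin{ex}
{\sl Fields with variable coefficients on $\T^d\times G$.}
Let $G$ be connected and non-abelian, and let $Y_1,\dots,Y_n$ be a basis of the right-invariant vector fields. By Theorem~\ref{thm:main}(C), the operator
$$
 X=\sum_{j=1}^d\alpha_j\partial_j+\sum_{k=1}^na_k(x)Y_k
$$
is not globally hypoelliptic for any $\alpha\in\R^d$ and any real $a_k\in C^\infty(\T^d)$.

If $G$ is simple, the obstruction is explicit. Put $a=\sum a_kY_k(e):\T^d\to\g$ and take $v\in\g\setminus\{0\}$. With $Z_j^0=\partial_j$ we have $h_j(x,g)=-\Ad(g)^{-1}\partial_ja(x)$. The argument in Section~\ref{SS:C} shows that, if the flow is minimal, at least one of the $d$ functions
$$
 \varphi_j(x,g)=\langle\partial_ja(x),\Ad(g)v\rangle
$$
is not of the form $Xu+c$ with $u$ smooth.
\end{ex}

\begin{ex}
{\sl Homogeneous fibres.}
The subgroup $H$ fixes a non-zero vector of $[\g,\g]$ for all flag manifolds of positive dimension, including $\C P^n$ and the complex Grassmannians. It does so also for the Stiefel manifolds $\mathrm{SO}(n)/\mathrm{SO}(k)$ with $1\le k\le n-2$, and for the spheres $\mathrm U(n)/\mathrm U(n-1)$ with $n\ge2$. With these fibres no cocycle \eqref{EQ:cocycle} is cohomology free, for any $d$.

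There is no such vector for $\R P^2=\mathrm{SO}(3)/\mathrm O(2)$ or for $S^n=\mathrm{SO}(n+1)/\mathrm{SO}(n)$ with $n\ge3$. For these fibres Corollary~\ref{COR:cocycles} excludes cohomology free cocycles over every circle rotation, but says nothing for $d\ge2$. The proof in Section~\ref{sec4} does not extend to $d\geq 2$, since a barrier at a point does not disconnect $\Z^d$.
\end{ex}

\begin{ex}
{\sl Nilmanifolds.}
Let $N$ be a simply connected nilpotent Lie group with a lattice $\Gamma$, and consider \eqref{EQ:cocycle} with fibre $N/\Gamma$ and $A:\T^d\to N$. For $d=1$ this is the other class studied in \cite{AFK}. Let $N=N_1\supset N_2\supset\cdots$ be the lower central series, and let $M_j$ be the suspension of the induced map of $\T^d\times N/N_j\Gamma$. The flow on $M_1$ is linear. The torus $N_j/(N_j\cap\Gamma)N_{j+1}$ acts on $M_{j+1}$, commutes with the flow and has quotient $M_j$. By Theorem~\ref{THM:symmetry} and induction, a cohomology free cocycle of this type is linear.
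\end{ex}

\begin{ex}
{\sl Cocycles with growing derivatives.}
Theorem~\ref{THM:barrier} can be applied to $\zeta^{-1}A$ for any $\zeta\in\C$ with $|\zeta|=1$. Suppose that $\alpha$ is Diophantine and that $\|A_m\|_{C^1}\ge m^\beta$ for some $\beta>0$ and infinitely many $m$. Then $U-\zeta$ is not surjective on $C^\infty(\T,\C^n)$ for any such $\zeta$. This applies, for instance, whenever $\det A$ has non-zero winding number. By contrast, for constant $A$ the operator $U-\zeta$ is surjective for almost every $\zeta$.
\end{ex}

\end{document}
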